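\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.25in,centering,letterpaper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NP}{\textsf{\textup{NP}}}
\newcommand{\coNP}{\textsf{\textup{co-NP}}}
\DeclareMathOperator{\poly}{poly}

\title{Torus knot recognition via the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that deciding whether a knot diagram represents a torus knot, or a given torus knot, lies in $\NP \cap \coNP$. Baldwin and Sivek proved this assuming the generalized Riemann hypothesis, which we do not need. We characterize each torus knot by its Alexander polynomial, its genus, and the Thurston norm of one class in a small cover of its exterior. Lackenby's certificates for the Thurston norm then certify both positive and negative answers.
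\end{abstract}

\maketitle

\section{Introduction}

The exterior of a torus knot is Seifert fibered, and it has a cyclic cover which is the product of a surface and a circle. In this paper we use that cover to give a short proof that torus knot recognition lies in $\NP \cap \coNP$. This means that every knot diagram has a certificate, checkable in time polynomial in the number of crossings, which establishes whether or not it represents a torus knot.

The model for such results is unknot recognition, which Hass, Lagarias and Pippenger \cite{HLP} placed in \NP. Kuperberg \cite{Kup} placed it in \coNP{} under the generalized Riemann hypothesis (GRH). Lackenby \cite{Lac21}, following an outline of Agol, did so unconditionally, by showing that the Thurston norm of a class in a triangulated 3-manifold can be certified in polynomial time.

Baldwin and Sivek \cite{BS19} proved that torus knot recognition is in \NP, and that GRH implies it is in \coNP. To certify a torus knot, they cut its exterior along a normal annulus and recognize the pieces as solid tori using \cite{Iva}. To certify that a nontrivial knot is not a torus knot, they appeal to geometrization and treat hyperbolic and satellite knots separately. Both cases use $SL_2(\mathbb{F}_p)$ representations, with $p$ bounded by GRH. The satellite case also uses the JSJ decomposition, several constructions from inside \cite{Lac21}, the theory of surgery on knots in solid tori, and a gauge-theoretic theorem of Zentner \cite{Zen}.

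Both halves have since been revisited. Membership in \NP{} also follows from Jackson's recognition of Seifert fibered spaces with boundary \cite{Jackson}, and from Lackenby's polynomial bounds on Reidemeister moves \cite[Theorem~1.7]{Lac26}. As for \coNP, Haraway and Hoffman \cite{HH} removed GRH from the satellite case. Baldwin and Sivek \cite{BS26} recently replaced GRH throughout by the quasi-Riemann hypothesis for Dedekind zeta functions, and they report that Cureton and Thorner have announced a formalized proof of that hypothesis. They also report forthcoming work of Baroni and Lackenby placing hyperbolic knot recognition in \NP, which together with \cite{HH} would give another unconditional proof. Our contribution is a much shorter argument, which uses none of these later results and proves both halves at once.

\begin{theorem} \label{thm:main}
Deciding whether a knot diagram represents a torus knot is a problem in $\NP \cap \coNP$. So is deciding whether it represents $T$, for each fixed torus knot $T$.
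\end{theorem}

This is \cite[Theorem~1.1]{BS19} without the assumption of GRH. We prove it by reducing both problems, in deterministic polynomial time, to the evaluation of Thurston norms. The reduction uses the following covers.

Let $E_K$ be the exterior of a knot $K \subset S^3$, with meridian $\mu$ and Seifert longitude $\lambda$. For $m \geq 1$, let $X_m \to E_K$ be the $m$-fold cyclic cover. Its boundary is a single torus, and the covering map identifies $H_1(\partial X_m)$ with the subgroup $\langle m\mu, \lambda\rangle$ of $H_1(\partial E_K)$. Thus $H_1(\partial X_m)$ has a basis consisting of $\lambda$ and
\[ h = m\mu + \lambda. \]

\begin{definition} \label{def:test}
An \emph{$m$-test cover} for $K$ is a connected double cover $M \to X_m$ with two boundary components, $\partial_1 M$ and $\partial_2 M$. Each $\partial_i M$ maps homeomorphically to $\partial X_m$, so $H_1(\partial_i M)$ inherits a basis $h_i, \lambda_i$. A \emph{test class} on $M$ is a class $\phi \in H^1(M;\Z)$ such that
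\[ \phi(h_1) = \phi(h_2) = 0 \qquad\text{and}\qquad \phi(\lambda_1) \neq 0. \]
\end{definition}

We write $T_{r,s}$ for the positive $(r,s)$ torus knot and $\Delta_{r,s}$ for its Alexander polynomial. Every torus knot is $T_{r,s}$ or its mirror for some coprime $r > s \geq 2$.

\begin{theorem} \label{thm:criterion}
Let $r > s \geq 2$ be coprime. A knot $K$ is isotopic to $T_{r,s}$ if and only if
\begin{enumerate}
\item $\Delta_K = \Delta_{r,s}$;
\item $2g(K) = (r-1)(s-1)$; and
\item some test class on some $rs$-test cover for $K$ has Thurston norm zero.
\end{enumerate}
Moreover, if $K = T_{r,s}$ then every $rs$-test cover has a test class, and all of its test classes have Thurston norm zero.
\end{theorem}

The idea is that the cabling annulus of a torus knot is invisible to the Thurston norm of $E_K$, because it separates. In a test cover, however, there are annuli which join the two boundary components, and homology distinguishes these from tori. Conversely, any such annulus forces $K$ to be a cable with slope $rs$, and then conditions (1) and (2) force the companion to be trivial. The last sentence of Theorem~\ref{thm:criterion} is what gives membership in \coNP: we may use the first test class that linear algebra provides, and if its norm is nonzero then $K$ is not $T_{r,s}$.

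The one deep input from complexity theory is Lackenby's theorem on the Thurston norm (Theorem~\ref{thm:lackenby} below). The argument of \cite{BS19} draws on the proof of that theorem, whereas we need only its statement. Beyond this we use the annulus theorem, classical knot theory, and standard algorithms for triangulating $E_K$ and for linear algebra. We never need to know whether $K$ is hyperbolic or a satellite.

\begin{remark}
Some input of this kind is unavoidable. Torus knots are prime, so $K \# T_{3,2}$ is a torus knot exactly when $K$ is trivial. Any proof of Theorem~\ref{thm:main} therefore also proves that unknot recognition is in $\NP \cap \coNP$.
\end{remark}

Several of the ideas below are borrowed. From \cite{BS19} we take the use of the Alexander polynomial to restrict $(r,s)$, and the focus on the slope $rs\mu+\lambda$ and the cabling annulus. The route from a singular annulus to a cabling is due to Simon \cite{Sim}; see also \cite{HW}. The product structure in Proposition~\ref{prop:torus} is Milnor's \cite[\S 9]{Mil}, and passing to a finite cover to make a surface homologically nontrivial is a familiar device. We have not found Theorem~\ref{thm:criterion}, or the resulting reduction, in the literature.

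\subsection*{Organization}
Section~\ref{sec:cables} shows that the Alexander polynomial and genus distinguish $T_{r,s}$ from all other cables of slope $rs$. Section~\ref{sec:annuli} relates test classes to essential annuli and proves Theorem~\ref{thm:criterion}. In Section~\ref{sec:complexity} we describe the certificates and prove Theorem~\ref{thm:main}.

\section{Alexander polynomials and genera of cables} \label{sec:cables}

In this section we identify $T_{r,s}$ among cables. Given coprime integers $p \geq 2$ and $q \geq 1$, the \emph{$(p,q)$-cable} of a knot $J$ is the simple closed curve $K$ in the class $p\lambda_J + q\mu_J$ on the boundary of a tubular neighborhood of $J$. Its push-off within this torus links it $pq$ times, and we call $pq$ the \emph{slope} of the cable. We allow $J$ to be the unknot, in which case $K = T_{p,q} = T_{q,p}$.

Alexander polynomials are always taken up to multiplication by $\pm t^k$. The formulas of Seifert (see \cite[Theorem~6.15]{Lic}) and Schubert \cite{Sch} say that
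\begin{equation} \label{eq:cable}
\Delta_K(t) = \Delta_{p,q}(t)\,\Delta_J(t^p), \qquad 2g(K) = (p-1)(q-1) + 2p\,g(J).
\end{equation}
Here
\[ \Delta_{p,q}(t) = \frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}, \]
so the roots of $\Delta_{p,q}$ are the roots of unity whose order divides $pq$ but divides neither $p$ nor $q$.

\begin{lemma} \label{lem:cable}
Let $r > s \geq 2$ be coprime, and let $K$ be a cable of slope $rs$. If $\Delta_K = \Delta_{r,s}$ and $2g(K) = (r-1)(s-1)$, then $K = T_{r,s}$.
\end{lemma}

\begin{proof}
Suppose that $K$ is the $(p,q)$-cable of $J$, with $pq = rs$. If $q=1$ then \eqref{eq:cable} makes $2g(K)$ a multiple of $p = rs$, which is impossible because $0 < (r-1)(s-1) < rs$. Thus $p$ and $q$ are both at least 2, and hence both less than $rs$.

The number $e^{2\pi i/r}$ is not a root of $\Delta_K = \Delta_{r,s}$, so it is not a root of the factor $\Delta_{p,q}$. Its order $r$ divides $pq$, so $r$ must divide $p$ or $q$. The same holds for $s$. Since $r$ and $s$ are coprime and $p,q < rs$, they cannot both divide $p$ or both divide $q$. It now follows from $pq = rs$ that $\{p,q\} = \{r,s\}$. Then \eqref{eq:cable} gives $g(J)=0$, so $K = T_{r,s}$.
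\end{proof}

\begin{remark}
The slope matters. By \eqref{eq:cable}, the $(3,2)$-cable of the trefoil has the same Alexander polynomial and genus as $T_{9,2}$.
\end{remark}

\section{The Thurston norm and essential annuli} \label{sec:annuli}

In this section we prove Theorem~\ref{thm:criterion}. For a compact oriented surface $S$, let $\chi_-(S)$ be the sum of $\max(0,-\chi(S'))$ over the components $S'$ of $S$. If $Y$ is a compact oriented 3-manifold, then the \emph{Thurston norm} $x(\phi)$ of $\phi \in H^1(Y;\Z)$ is the least value of $\chi_-(S)$ among properly embedded oriented surfaces $S$ dual to $\phi$ \cite{Thu}. For a generator $\psi$ of $H^1(E_K;\Z)$ we have
\begin{equation} \label{eq:genus}
x(\psi) = \max(0,\, 2g(K)-1).
\end{equation}

We begin by describing the test covers of a torus knot.

\begin{proposition} \label{prop:torus}
Let $K = T_{r,s}$ and $m=rs$. Then $K$ has an $m$-test cover, every such cover has a test class, and every test class on such a cover has Thurston norm zero.
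\end{proposition}

\begin{proof}
Realize $K$ as the zero set of $P(z,w) = z^r - w^s$ in the unit sphere of $\C^2$, and take $E_K = \{|P| \geq \epsilon\}$ for a small $\epsilon > 0$. The circle action $u \cdot (z,w) = (u^s z, u^r w)$ preserves $E_K$, and the map $f = P/|P| \colon E_K \to S^1$ satisfies $f(u \cdot y) = u^m f(y)$. In particular $f$ and $f|_{\partial E_K}$ are submersions, so $F = f^{-1}(1)$ is a properly embedded orientable surface. Since $f$ has degree $\pm1$ on a meridian, we have
\[ X_m = \{ (y,u) \in E_K \times S^1 \mid f(y) = u^m \}, \]
and $(y,u) \mapsto (u\cdot y, u)$ is a diffeomorphism $F \times S^1 \to X_m$. Both $X_m$ and its boundary are connected, so the same is true of $F$. Thus $F$ is a Seifert surface, and it has positive genus because $K$ is knotted. For $y \in \partial F$, the circle $\{y\} \times S^1$ projects to an orbit in $\partial E_K$. This orbit is a push-off of $K$ with linking number $rs$, so the circle represents $\pm h$.

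The $m$-test covers correspond to the nonzero homomorphisms $H_1(F \times S^1) \to \Z/2$ which vanish on the boundary torus. As $\partial F$ is nullhomologous in $F$, these are exactly the nonzero homomorphisms which factor through $H_1(F) \neq 0$. So test covers exist, and each has the form $\widetilde{F} \times S^1$, where $\widetilde{F}$ is connected and has two boundary circles. Up to sign, these circles represent $\lambda_1$ and $\lambda_2$, while the $S^1$ factor represents both $h_1$ and $h_2$.

If $\alpha \subset \widetilde{F}$ is an arc joining the two boundary circles, then $\alpha \times S^1$ is dual to a test class. Any test class vanishes on the $S^1$ factor, so it is pulled back from $\widetilde{F}$. It is therefore dual to $C \times S^1$ for some properly embedded oriented 1-manifold $C \subset \widetilde{F}$. This surface is a union of annuli and tori, so the class has norm zero.
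\end{proof}

For the converse we use the annulus theorem, which was announced by Waldhausen and proved by Cannon and Feustel. A \emph{spanning arc} of an annulus $A$ is an arc joining its two boundary circles. A map $(A,\partial A) \to (Y,\partial Y)$ is \emph{essential} if it is $\pi_1$-injective and its restriction to a spanning arc is not homotopic, rel endpoints, into $\partial Y$.

\begin{theorem}[{\cite{CF}; see \cite[Theorem~VIII.13]{Jaco}}] \label{thm:annulus}
Let $Y$ be a compact, orientable, irreducible 3-manifold with incompressible boundary. If $f \colon (A,\partial A) \to (Y,\partial Y)$ is an essential map of an annulus which restricts to an embedding of $\partial A$, then there is an essential embedding $f' \colon (A,\partial A) \to (Y,\partial Y)$ with $f'(\partial A) = f(\partial A)$.
\end{theorem}

\begin{proposition} \label{prop:norm-zero}
Let $K$ be a nontrivial knot, and let $\phi$ be a test class on an $m$-test cover $M$. If $x(\phi)=0$, then $E_K$ contains an essential embedded annulus whose boundary circles represent $\pm(m\mu+\lambda)$.
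\end{proposition}

\begin{proof}
Let $\pi \colon M \to E_K$ be the covering map. The homomorphism $\pi_* \colon H_1(M) \to H_1(E_K) = \Z$ sends both $h_1$ and $h_2$ to $m \neq 0$.

Choose a surface $S$ dual to $\phi$ with $\chi_-(S) = 0$. The class of $\partial S \cap \partial_i M$ in $H_1(\partial_i M)$ is dual to the restriction of $\phi$. Since $\phi(h_i)=0$, this class is $k_i h_i$ with $k_i = \pm\phi(\lambda_i)$, and in particular $k_1 \neq 0$. Now $\partial S$ is nullhomologous in $M$, so applying $\pi_*$ gives $k_1 + k_2 = 0$, and $k_2 \neq 0$ as well. Disjoint essential curves on a torus are parallel, so every component of $\partial S \cap \partial_i M$ represents $0$ or $\pm h_i$.

Since $k_1 \neq 0$, some component $A$ of $S$ meets $\partial_1 M$ in a nonzero multiple of $h_1$. But $\pi_*[\partial A] = 0$, so $A$ also meets $\partial_2 M$ in a nonzero multiple of $h_2$. As $\chi(A) \geq 0$, it must be an annulus, with one boundary circle on each $\partial_i M$ representing $\pm h_i$.

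Fix disjoint simple closed curves $c_1,c_2 \subset \partial E_K$ in the class $m\mu+\lambda$. Each $c_i$ lifts to a simple closed curve in $\partial_i M$ representing $h_i$, and after an isotopy we may assume that these lifts are the boundary circles of $A$. Then $\pi|_A$ embeds $\partial A$. It is $\pi_1$-injective because $c_1$ has infinite order in $H_1(E_K)$. If the image of a spanning arc were homotopic rel endpoints into $\partial E_K$, then lifting the homotopy would give a path in $\partial M$ from $\partial_1 M$ to $\partial_2 M$, which is absurd. So $\pi|_A$ is essential. The exterior of a nontrivial knot is irreducible with incompressible boundary, so Theorem~\ref{thm:annulus} provides an essential embedded annulus bounded by $c_1 \cup c_2$.
\end{proof}

The next lemma is a special case of the classification of annuli in knot exteriors \cite{Sim}. We include the proof, which is short when the slope is integral.

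\begin{lemma} \label{lem:annulus-cable}
Suppose that $E_K$ contains an essential embedded annulus $A$ whose boundary circles represent $\pm(m\mu+\lambda)$, where $m \geq 1$. Then $K$ is a cable of slope $m$.
\end{lemma}

\begin{proof}
The circles of $\partial A$ are longitudes of the tubular neighborhood of $K$, so they cobound an annulus $B$ in that neighborhood with core $K$. The closed surface $A \cup B \subset S^3$ has Euler characteristic zero, so it is a torus, and $K$ is a nonseparating curve on it. By Alexander's theorem this torus bounds a solid torus $V$. Let $J$ be the core of $V$, oriented so that $K$ represents $p\lambda_J + q\mu_J$ with $p \geq 0$. Each circle of $\partial A$ is a push-off of $K$ within $\partial V$ and links it $m$ times. Hence $pq = m$, and so $p,q \geq 1$.

It remains to exclude $p=1$. The intersection $V' = V \cap E_K$ is obtained from $V$ by removing a collar of $B$, so it is a solid torus, bounded by $A$ and an annulus $A' \subset \partial E_K$. If $p=1$ then $\pi_1(A') \to \pi_1(V')$ is onto. A spanning arc of $A$ is then homotopic rel endpoints into $A'$, which contradicts the assumption that $A$ is essential.
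\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The knot $T_{r,s}$ satisfies (1) and (2), and Proposition~\ref{prop:torus} gives (3) and the final assertion. Conversely, suppose that $K$ satisfies all three conditions. It is nontrivial by (2), so condition (3), Proposition~\ref{prop:norm-zero} and Lemma~\ref{lem:annulus-cable} show that it is a cable of slope $rs$. By Lemma~\ref{lem:cable} it is $T_{r,s}$.
\end{proof}

\section{Certifying torus knots and non-torus knots} \label{sec:complexity}

In this section we turn Theorem~\ref{thm:criterion} into a certificate. All integers are written in binary, and $\poly(n)$ denotes a quantity bounded by a fixed polynomial in $n$. We rely on the following theorem of Lackenby, which we apply only to knot exteriors and their finite covers.

\begin{theorem}[{\cite[Theorem~1.5]{Lac21}}] \label{thm:lackenby}
The following problem is in \NP: given a triangulation of a compact orientable 3-manifold, an integral simplicial 1-cocycle $\phi$, and an integer $k \geq 0$, decide whether $x([\phi]) = k$. The size of the input is the number of tetrahedra plus the total number of digits in $k$ and in the values of $\phi$.
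\end{theorem}

We need two elementary bounds, one on the norm and one on the pair $(r,s)$. From now on we use the same letter for a cocycle and its class.

\begin{lemma} \label{lem:norm-bound}
Let $Y$ be a compact orientable 3-manifold triangulated with $N$ tetrahedra, and let $\phi$ be an integral 1-cocycle with $|\phi(e)| \leq L$ for every edge $e$. Then $x(\phi) \leq 4NL$.
\end{lemma}

\begin{proof}
The cocycle defines a map $Y \to \R/\Z$ which sends the vertices to $0$, is affine on each simplex, and has degree $\phi(e)$ on each edge $e$. The preimage of $\frac12$ is a surface dual to $\phi$, which meets each tetrahedron in at most $L$ triangles and quadrilaterals. It thus has at most $4NL$ edges, and its $\chi_-$ is at most its number of edges.
\end{proof}

\begin{lemma}[{cf.\ \cite[\S 2]{BS19}}] \label{lem:alexander}
Given an $n$-crossing diagram of $K$, we can compute $\Delta_K$ in $\poly(n)$ time. If $K$ is $T_{r,s}$ or its mirror, with $r > s \geq 2$, then $r \leq n$.
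\end{lemma}

\begin{proof}
We may assume that $n \geq 3$, as otherwise $K$ is trivial. The Alexander matrix of the Wirtinger presentation is an $n \times n$ matrix whose entries are polynomials of degree at most one with bounded coefficients, and $\Delta_K$ is any of its $(n-1)\times(n-1)$ minors \cite[Chapter~11]{Lic}. Such a minor has degree at most $n-1$, so we can find it by evaluating integer determinants at $t=1,\dots,n$ and interpolating. If $\Delta_K = \Delta_{r,s}$, then comparing degrees gives $r-1 \leq (r-1)(s-1) \leq n-1$.
\end{proof}

We can now carry out the reduction to the Thurston norm.

\begin{proposition} \label{prop:reduction}
There is a deterministic algorithm which takes an $n$-crossing diagram of a knot $K$ and coprime integers $2 \leq s < r \leq n$, runs in $\poly(n)$ time, and does one of two things. Either it correctly reports that $K \neq T_{r,s}$, or it outputs triangulations of $E_K$ and of a finite cover $M$, with integral 1-cocycles $\psi$ on $E_K$ and $\phi$ on $M$, such that
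\begin{equation} \label{eq:test}
K = T_{r,s} \quad\Longleftrightarrow\quad x(\psi) = rs-r-s \ \text{ and } \ x(\phi) = 0.
\end{equation}
\end{proposition}

\begin{proof}
We use two standard constructions. First, the Smith normal form of an integer matrix, together with its change of basis matrices, can be computed in polynomial time \cite{KB}. We can therefore compute simplicial homology and cohomology over $\Z$ or $\Z/2$ in polynomial time, as well as kernels and preimages under induced maps, all with explicit representatives. Second, a $\Z/d$-valued 1-cocycle $c$ on a simplicial complex determines an explicit $d$-fold cover. Its vertices are the pairs $(v,a)$ with $a \in \Z/d$, and for each $a$ the simplex $[v_0,\dots,v_k]$ has a lift with vertices $(v_0,a)$ and $(v_j, a + c(v_0v_j))$, $1 \leq j \leq k$.

Set $m = rs \leq n^2$. The algorithm proceeds as follows.
\begin{enumerate}
\item Compute $\Delta_K$ by Lemma~\ref{lem:alexander}. If it is not $\Delta_{r,s}$, report that $K \neq T_{r,s}$.

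\item Using \cite[Lemmas~7.1 and~7.2]{HLP}, build a simplicial triangulation of the oriented $S^3$ with $O(n)$ tetrahedra, in which a regular neighborhood $\nu(K)$ and the exterior $E_K$ are subcomplexes. Compute $\mu$ and $\lambda$ as generators of the kernels of the maps from $H_1(\partial E_K)$ to $H_1(\nu(K))$ and $H_1(E_K)$. Their intersection number fixes their signs up to a simultaneous change, which does not affect Definition~\ref{def:test}.

\item Compute a cocycle $\psi$ generating $H^1(E_K;\Z)$, and build $X_m$ from its reduction modulo $m$.

\item Compute the kernel of $H^1(X_m;\Z/2) \to H^1(\partial X_m;\Z/2)$, whose nonzero elements correspond to the $m$-test covers. If it is zero, report that $K \neq T_{r,s}$. Otherwise use its first basis element to build a test cover $M$.

\item Compute cycles representing $h_1$, $h_2$ and $\lambda_1$, and a basis for the group of integral 1-cocycles on $M$ which vanish on $h_1$ and $h_2$. If every basis element vanishes on $\lambda_1$, then $M$ has no test class, so report that $K \neq T_{r,s}$. Otherwise let $\phi$ be the first basis element with $\phi(\lambda_1) \neq 0$, and output $(E_K,\psi)$ and $(M,\phi)$.
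\end{enumerate}

Every complex here has $O(mn) = \poly(n)$ simplices, and we perform a bounded number of the constructions above, so the total time is $\poly(n)$. The negative reports in steps (4) and (5) are correct by Proposition~\ref{prop:torus}. If the algorithm produces output, then $\Delta_K = \Delta_{r,s}$ and $\phi$ is a test class. Since $rs-r-s \geq 1$, equation \eqref{eq:genus} shows that $x(\psi) = rs-r-s$ if and only if $2g(K) = (r-1)(s-1)$. Both directions of \eqref{eq:test} now follow from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be an $n$-crossing diagram of $K$. We run the algorithm of Proposition~\ref{prop:reduction} on both $D$ and its mirror image, for each coprime pair $2 \leq s < r \leq n$. There are at most $n^2$ runs. For each run which produces cocycles $\psi$ and $\phi$, the certificate for $D$ contains:
\begin{enumerate}
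\item the integers $x(\psi)$ and $x(\phi)$;
\item certificates for these two values, as provided by Theorem~\ref{thm:lackenby}.
\end{enumerate}
The triangulations and cocycles have size $\poly(n)$, so by Lemma~\ref{lem:norm-bound} the norms have $\poly(n)$ digits. Every diagram therefore has such a certificate of length $\poly(n)$.

The verifier takes the following steps, each in $\poly(n)$ time:
\begin{enumerate}
\item Repeat all of the runs, obtaining the same triangulations and cocycles.
\item Check the certificate for each claimed norm, and reject if any is missing or invalid.
\item Decide for each pair $(r,s)$, from the negative report or from \eqref{eq:test}, whether $K$ is $T_{r,s}$ and whether its mirror is $T_{r,s}$.
\end{enumerate}
If step (2) succeeds then the claimed norms are the true ones, so every decision in step (3) is correct. By Lemma~\ref{lem:alexander}, no other torus knot has an $n$-crossing diagram. The verifier thus knows whether $K$ is a torus knot, and if so which one, including its chirality. Accepting exactly when $K$ is a torus knot shows that torus knot recognition is in \NP, and accepting exactly when it is not shows that the problem is in \coNP. In the same way, accepting exactly when $K = T$, or exactly when $K \neq T$, shows that recognition of a fixed torus knot $T$ is in $\NP \cap \coNP$.
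\end{proof}

\end{document}
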